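\documentclass{amsart}
\usepackage{amssymb, amsmath}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\lra}{\longrightarrow}
\newcommand{\co}{\colon}
\newcommand{\map}{\textup{map}}
\newcommand{\mapcov}{\textup{mapcov}}
\newcommand{\rmap}{\mathbb R\textup{map}}
\newcommand{\emb}{\textup{emb}}
\newcommand{\tr}{\textup{tr}}
\newcommand{\config}{\mathsf{con}}
\newcommand{\fin}{\mathsf{Fin}}
\newcommand{\sP}{\mathcal P}
\newcommand{\bV}{\mathbf V}
\newcommand{\uli}{\underline}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title{Lifting maps of configuration categories to covering spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57R40, 55R80, 55U40}

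\begin{abstract}
We give a short proof of the theorem of Boavida de Brito and Weiss that derived maps between
configuration categories lift to covering spaces. It is based on systems of evenly covered disks.
\end{abstract}
\maketitle

\section{Introduction}\label{sec-intro}

An injective map of manifolds $L\to M$ takes configurations to configurations and respects
collisions. This is recorded by a map $\config(L)\to\config(M)$ of configuration categories, which
are simplicial spaces over the nerve of the category $\fin$ of finite sets
\cite{Andrade,BWLong}. The space of derived maps
\[ \rmap_\fin(\config(L),\config(M)) \]
serves as an approximation to the space of embeddings, and one would like to handle its elements as
if they were embeddings. Boavida de Brito and Weiss proved in \cite{BWcov} that they can be
lifted to covering spaces. This note gives a simpler proof.

The obstacle is that distinct points in a covering space $E$ of $L$ can have the same image in $L$, so that
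$\config(E)$ does not project to $\config(L)$. In \cite{BWcov} the configuration spaces of $E$ are therefore
stratified by coincidences in $L$. The strata are assembled into an auxiliary category, and $\config(E)$ is recovered from
it by means of a theorem on exit path categories, a conservatization functor and a
recognition criterion from \cite{BWprod}. We use open sets in place of strata. A configuration in
$E$ has arbitrarily small neighborhoods made of disks whose images in $L$ are pairwise equal or disjoint. Such systems of disks
do project to $L$. They also suffice to describe maps out of $\config(E)$, for the sole reason that they form a basis.

\subsection{Statement of results}
Let $\pi_L\co E_L\to L$ and $\pi_M\co E_M\to M$ be covering spaces of topological manifolds without boundary. A point of
$\mapcov(\pi_L,\pi_M)$ consists of a map $f\co L\to M$ and a map $g\co E_L\to E_M$ which covers $f$
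and is injective on each fiber of $\pi_L$. We regard all mapping spaces as simplicial sets. By unique homotopy lifting, the projection
\[ q\co\mapcov(\pi_L,\pi_M)\lra\map(L,M) \]
is a covering. It can be pulled back to the space $\emb^t(L,M)$ of injective continuous maps. It can also be pulled back to
$\rmap_\fin(\config(L),\config(M))$, which maps to $\map(L,M)$ by evaluation in cardinality one. Note that $g$ is injective if $f$ is.

\begin{thm}[{\cite[Thm.~1.1]{BWcov}}]\label{thm-main}
The diagram
\[
\xymatrix@C=36pt{
q^*\emb^t(L,M)\ar[d]\ar[r]^-{(f,g)\mapsto g} & \emb^t(E_L,E_M)\ar[d]\\
q^*\rmap_\fin(\config(L),\config(M))\ar@{..>}[r] & \rmap_\fin(\config(E_L),\config(E_M))
}
\]
can be completed to a homotopy commutative square.
\end{thm}

Besides standard facts about homotopy colimits and covering spaces, the proof quotes two results.
One is the locality of configuration categories (proposition~\ref{prop-local}), which is an input in \cite{BWcov} as well. The other is
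the homotopy colimit decomposition associated with an open cover (proposition~\ref{prop-cover}).
Neither concerns covering spaces. No result of \cite{BWcov} or \cite{BWprod} is used.

Several ideas are borrowed. The plan of obtaining the broken arrow as a zigzag, from unique path
lifting and the conservativity of $\config(E_M)$, is that of \cite{BWcov}. Theorem~\ref{thm-basis} below is a version
for the particle model of the localization theorem of Ayala and Francis \cite[Prop.~2.19]{AF}, which has a
precursor in \cite[\S3]{Weiss}; versions for bases are in \cite[App.~A]{Arakawa} and \cite[\S5.2]{KSW}. We prove it directly,
using a variant of Rezk's classification diagram \cite{Rezk,MazelGee}. Systems of disks are also used to
study configuration categories in \cite{BWLong,BWtorus}. The contribution here is to
show that, for a suitable basis, such a localization theorem reduces theorem~\ref{thm-main} to path lifting.

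\medskip
Section~\ref{sec-particles} fixes the definitions. Section~\ref{sec-patches} describes maps out of a configuration category in
terms of a basis, and section~\ref{sec-lifting} proves theorem~\ref{thm-main}. Section~\ref{sec-natural} is a supplement on
naturality. We do not treat the refinements for local configuration categories and towers in \cite[\S\S6--7]{BWcov}.

\section{Particles and conservative maps}\label{sec-particles}

Spaces are compactly generated, and categories are identified with their nerves. The objects of $\fin$ are the sets
$\uli k=\{1,\dots,k\}$ for $k\ge0$. For a simplicial space $X$ over $\fin$ and a simplex
\[ \sigma=(\uli k_0\to\uli k_1\to\cdots\to\uli k_r) \]
of $\fin$, let $X_\sigma$ be the part of $X_r$ over $\sigma$. Weak equivalences and homotopy colimits of simplicial spaces are
understood degreewise. Fix a functorial cofibrant replacement $X^c\to X$ for the projective model structure on simplicial spaces.
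All objects over $\fin$ are fibrant, so we may take
\[ \rmap_\fin(X,Y)=\map_\fin(X^c,Y). \]
This is a Kan complex. Its homotopy type depends only on the class of weak equivalences, not on the model
structure \cite{DK}, and it takes homotopy colimits in $X$ to homotopy limits.

\begin{defn}
Let $N$ be a manifold. A tuple $\gamma$ of paths $\gamma_1,\dots,\gamma_k\co[0,a]\to N$, where $a\ge0$, is \emph{sticky} if
$\gamma_i(s)=\gamma_j(s)$ implies $\gamma_i(t)=\gamma_j(t)$ for all $t\ge s$. In the particle model \cite[\S3.1]{BWLong},
$\config(N)$ is the topological category over $\fin$ with object space $\coprod_k\emb(\uli k,N)$, in which a morphism
$x\to x'$ over $u\co\uli k\to\uli\ell$ is a sticky tuple of paths from $x$ to $x'u$. Composition is concatenation.
\end{defn}

The source and target maps of $\config(N)$ are fibrations: to lift a path of configurations, compose a given morphism with
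the initial segments of that path or with their reverses. Hence the map $\config(N)_\sigma\to\emb(\uli k_r,N)$ which takes a
string of morphisms to its last configuration is also a fibration.

\begin{prop}[{Locality, \cite[Cor.~3.6]{BWLong}}]\label{prop-local}
Let $O\subset N$ be open. The inclusion $\config(O)_\sigma\to\config(N)_\sigma$ induces a weak equivalence of the
(homotopy) fibers over every last configuration $y\in\emb(\uli k_r,O)$.
\end{prop}

\begin{defn}
A simplicial space $Y$ over $\fin$ is \emph{conservative} if all degeneracy maps $Y_\sigma\to Y_{s_j\sigma}$ are weak
equivalences; compare \cite[\S8]{BWLong}. A map over $\fin$ is a \emph{c-equivalence} if $\rmap_\fin(-,Y)$ takes it to a weak equivalence
for every conservative $Y$.
\end{defn}

Configuration categories are conservative. Indeed $\config(N)_\sigma$ is an iterated fiber product along fibrations.
Passing to $s_j\sigma$ inserts as a new factor the space of Moore paths in $\emb(\uli k_j,N)$, and this deforms
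to the paths of length zero.

\begin{lem}\label{lem-cylinder}
For every $X$ over $\fin$, the projection $X\times\Delta[1]\to X$ is a c-equivalence. Consequently, if two functors over $\fin$ are
related by a natural transformation lying over identity maps, then they induce homotopic maps on
$\rmap_\fin(-,Y)$ for conservative $Y$.
\end{lem}

\begin{proof}
Every $X$ is a homotopy colimit of simplices, so we may assume that $X$ is $\Delta[r]$ with reference map $\sigma$. The prism
$\Delta[r]\times\Delta[1]$ consists of $r+1$ simplices over $s_0\sigma,\dots,s_r\sigma$, glued in a row along faces over $\sigma$.
So the space of derived maps from the prism to $Y$ is the homotopy limit of
\[ Y_{s_0\sigma}\to Y_\sigma\leftarrow Y_{s_1\sigma}\to\cdots\leftarrow Y_{s_r\sigma}. \]
The projection induces a termwise weak equivalence from the constant zigzag $Y_\sigma$ to this one.
\end{proof}

\section{Trading particles for patches}\label{sec-patches}

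\begin{defn}
A \emph{multipatch} in $N$ is a tuple $V=(V_1,\dots,V_k)$, $k\ge 0$, of disjoint open subsets of $N$, each homeomorphic to a euclidean space. Put
\[ |V|=V_1\cup\dots\cup V_k\subset N,\qquad [V]=V_1\times\dots\times V_k\subset\emb(\uli k,N). \]
Multipatches form a category over $\fin$. There is a unique morphism $V\to W$ if $|V|\subset|W|$, and none otherwise; it lies
over the map $u$ for which $V_i\subset W_{u(i)}$. We write $V\le W$ if $u$ is an identity map, that is, if $[V]\subset[W]$.
A full subcategory $\sP$ is a \emph{basis} for $N$ if the sets $[V]$ with $V\in\sP$ form a basis for the topology of
$\coprod_k\emb(\uli k,N)$.
\end{defn}

Fix a basis $\sP$. The set $\sP_\sigma$ of chains $\bV=(V^0\to\dots\to V^r)$ over $\sigma$ is partially ordered by
applying $\le$ termwise. For such a chain let
\[ \config(\bV)\subset\config(N)_\sigma \]
consist of the strings $x^0\to\dots\to x^r$ in which $x^j\in[V^j]$ and the morphism with target $x^j$ proceeds in $|V^j|$, for all $j$.
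These subspaces grow with $\bV$. The spaces
\[ \widehat\sP_\sigma=\coprod_{\bV\in\sP_\sigma}\config(\bV) \]
make up the nerve of a topological category $\widehat\sP$, whose objects are the pairs $(V,x)$ with $x\in[V]$.

\begin{thm}\label{thm-basis}
The forgetful map $\widehat\sP\to\config(N)$ is a c-equivalence.
\end{thm}

The proof needs two lemmas. For a multipatch $W$ with $k_r$ components, let $\config(N)^W_\sigma$ be the open subset of
$\config(N)_\sigma$ where the last configuration is in $[W]$.

\begin{lem}\label{lem-cone}
Let $W$ be a multipatch with $\ell$ components and let $u\co\uli k\to\uli\ell$. The source map
\[ \config(|W|)^W_u\lra\{x\in\emb(\uli k,|W|)\mid x_i\in W_{u(i)}\textup{ for all }i\} \]
is a fibration with contractible fibers. Every $\config(\bV)$ is weakly contractible.
\end{lem}

\begin{proof}
The map is a fibration because it is the restriction of the source map of $\config(|W|)$ to open and closed subsets.
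Identify each $W_j$ with a vector space. A point in the fiber over $x$ is a configuration $x'\in[W]$ with a sticky
tuple $\gamma$ from $x$ to $x'u$. We deform the fiber in three steps.
First rescale time so that $\gamma$ is defined on $[0,1]$. Next use the paths $t\mapsto(1-st)\gamma(t)$, with target $(1-s)x'$, as $s$ goes
from $0$ to $1$. Finally use the paths $t\mapsto(1-t)\gamma(st)$, with target $0$, as $s$ goes from $1$ to $0$.
All these tuples are sticky, since the scalar factors are nonzero for $t<1$. The deformation ends at the single point $t\mapsto(1-t)x$
of the fiber.

Deleting the last morphism is a map $\config(V^0\to\dots\to V^r)\to\config(V^0\to\dots\to V^{r-1})$ obtained by base change from such a fibration.
Since $\config(V^0)=[V^0]$ is contractible, the last statement follows by induction.
\end{proof}

We quote the following from \cite[Thm.~A.3.1]{Lurie}; see also \cite[Prop.~4.6]{DI}.

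\begin{prop}\label{prop-cover}
Let $j\mapsto Z_j$ be a monotone map from a poset to the open subsets of a space $Z$. Suppose that for every $z\in Z$ the poset
$\{j\mid z\in Z_j\}$ is nonempty and directed downwards. Then $\hocolim_j Z_j\to Z$ is a weak equivalence.
\end{prop}

\begin{lem}\label{lem-hocolim}
For every $\sigma$, the map $\hocolim_{\bV\in\sP_\sigma}\config(\bV)\to\config(N)_\sigma$ is a weak equivalence.
\end{lem}

\begin{proof}
We use induction on $r$, for all $N$ and $\sP$ at once. Let $W$ range over the multipatches in $\sP$ with $k_r$ components, ordered by $\le$.
Since $\sP$ is a basis, proposition~\ref{prop-cover} gives
\begin{equation}\label{eqn-last}
\hocolim_W\,\config(N)^W_\sigma\xrightarrow{\ \simeq\ }\config(N)_\sigma\,.
\end{equation}
For $r=0$ this is the claim. For $r>0$ write $\sigma$ as $\tau$ followed by $u\co\uli k_{r-1}\to\uli k_r$.
Let $\sP_\tau(W)\subset\sP_\tau$ consist of the chains $\bV$ with $V^{r-1}_i\subset W_{u(i)}$ for all $i$. Then $\sP_\sigma$ is the Grothendieck
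construction of $W\mapsto\sP_\tau(W)$. A homotopy colimit over $\sP_\sigma$ can therefore be taken first over $\sP_\tau(W)$ and then over $W$.
By~\eqref{eqn-last} it suffices to show, for fixed $W$, that the upper row of
\[
\xymatrix@R=18pt{
{\displaystyle\hocolim_{\bV\in\sP_\tau(W)}\config(\bV\to W)}\ar[r]\ar[d] & \config(|W|)^W_\sigma\ar[r]\ar[d] & \config(N)^W_\sigma\\
{\displaystyle\hocolim_{\bV\in\sP_\tau(W)}\config(\bV)}\ar[r] & Z
}
\]
consists of weak equivalences. Here $Z$ is the open and closed part of $\config(|W|)_\tau$ where the last configuration $x$ has
$x_i\in W_{u(i)}$ for all $i$.

The vertical arrows delete the last morphism and are weak equivalences by lemma~\ref{lem-cone}.
The lower arrow is a summand of the map in the lemma for the simplex $\tau$, the manifold $|W|$ and the basis
$\{V\in\sP\mid |V|\subset|W|\}$. So it is a weak equivalence by induction, and hence so is the upper left arrow. The upper right arrow is a map of fibrations over $[W]$,
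and a weak equivalence by proposition~\ref{prop-local}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-basis}]
The homotopy colimit in lemma~\ref{lem-hocolim} is the realization of
\[ [n]\mapsto B^n_\sigma=\coprod_{\bV_0\le\dots\le\bV_n\textup{ in }\sP_\sigma}\config(\bV_0). \]
As $\sigma$ varies, the $B^n_\sigma$ form a simplicial space $B^n$ over $\fin$. We have $B^0=\widehat\sP$, and the lemma says that
$\hocolim_nB^n\to\config(N)$ is a weak equivalence. It is therefore enough to show that each iterated degeneracy $B^0\to B^n$ is a c-equivalence.

The spaces $\config(\bV_0)$ are weakly contractible. Collapsing them to points turns $B^0\to B^n$ into the diagonal functor
$\delta\co\sP\to\sP^{(n)}$, where $\sP^{(n)}$ is the category of sequences $V^0\le\dots\le V^n$ in $\sP$ and termwise morphisms.
Let $\rho\co\sP^{(n)}\to\sP$ select the first term. Then $\rho\delta$ is the identity, and the relations $V^0\le V^j$ give a natural transformation
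from $\delta\rho$ to the identity which lies over identity maps in $\fin$. By lemma~\ref{lem-cylinder}, $\delta$ is a c-equivalence.
\end{proof}

\section{Lifting patches and lifting maps}\label{sec-lifting}

We return to the covering spaces $\pi=\pi_L$ and $\pi_M$. Observe that \emph{lifts of sticky tuples of paths are sticky}.
If two lifted paths meet, then their projections agree from that time on, and so the lifts agree from that time on.

Let $\sP$ consist of the multipatches $V$ in $E_L$ such that $\pi$ is injective on each $V_i$ and any two of the images $\pi(V_i)$ are equal or disjoint.
This is a basis. Given a configuration in $E_L$, take small disjoint disks around the points of its image in $L$, and then the sheets over them
which contain the points of the configuration.

For $V\in\sP$, list the distinct sets $\pi(V_i)$ in order of first appearance. This gives a multipatch $\pi V$ in $L$ and a map $p$ of index sets with
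$\pi(V_i)=(\pi V)_{p(i)}$. Both are functorial in $V$.

\begin{defn}
Let $A$ be the simplicial space over $\fin$ given by
\[ A_\sigma=\coprod_{\bV\in\sP_\sigma}\config(\pi\bV). \]
It is the nerve of a category whose objects are the pairs $(V,x)$ with $V\in\sP$ and $x\in[\pi V]$. There are two functors
\[ \config(L)\xleftarrow{\ \alpha\ }A\xrightarrow{\ \lambda\ }\config(E_L). \]
The functor $\alpha$ forgets $V$; it is not over $\fin$. The functor $\lambda$ is over $\fin$. It takes $(V,x)$ to the configuration whose
$i$-th point is the lift of $x_{p(i)}$ to $V_i$. It takes a morphism $(V,x)\to(V',x')$ over $u$, given by a sticky tuple $\gamma$, to the
tuple whose $i$-th path is the lift of $\gamma_{p(i)}$ to $V'_{u(i)}$.
\end{defn}

\begin{cor}\label{cor-lambda}
The map $\lambda$ is a c-equivalence.
\end{cor}

\begin{proof}
It maps $\config(\pi\bV)$ to $\config(\bV)$, and both spaces are weakly contractible. So it factors as a weak equivalence
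$A\to\widehat\sP$ followed by the map of theorem~\ref{thm-basis}.
\end{proof}

Next we describe the source of the broken arrow. For $X$ over $\fin$, form the simplicial space whose simplices over $\sigma$ are the pairs
$(z,i)$ with $z\in X_\sigma$ and $i\in\uli k_0$. The simplicial operators carry the marked element $i$ along the maps in $\sigma$.
Its fat geometric realization will be called the \emph{track} $\tr(X)$. The functor $\tr$ preserves weak equivalences, and $\tr(X)$ contains $X_{\uli 1}$.

In a marked $r$-simplex of $\config(N)$, the marked particle follows a Moore path $\omega$ which passes the vertices at times $0=a_0\le\dots\le a_r$.
The formula $(t_0,\dots,t_r)\mapsto\omega(\sum t_ja_j)$ defines a map
\[ \varepsilon\co\tr(\config(N))\lra N, \]
natural for injective maps of manifolds.

\begin{lem}\label{lem-track}
The inclusion $N=\config(N)_{\uli 1}\to\tr(\config(N))$ and its left inverse $\varepsilon$ are weak equivalences.
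\end{lem}

\begin{proof}
The track is the realization of the category of marked configurations. Forgetting the unmarked particles retracts that category to the
full subcategory of singletons, and paths of length zero give a natural transformation from the retraction to the identity.
The subcategory is the Moore path category of $N$, whose nerve is weakly equivalent to the constant simplicial space $N$.
\end{proof}

Put $K=\config(L)^c$. By the lemma, the maps $K_{\uli 1}\to\tr(K)\to L$ are weak equivalences between spaces of CW homotopy type, hence homotopy equivalences.
Evaluation in cardinality one is therefore represented by
\[ \map_\fin(K,\config(M))\xrightarrow{\ F\mapsto\varepsilon\circ\tr(F)\ }\map(\tr(K),M)\xleftarrow{\ \simeq\ }\map(L,M). \]
Let $\widetilde K=\tr(K)\times_LE_L$, a covering space of $\tr(K)$. Pullback along a homotopy equivalence induces a bijection on maps between covering spaces, and on
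the fiberwise injective ones. So $q$ is the base change, along the right-hand arrow, of the analogous covering of $\map(\tr(K),M)$ defined by $\widetilde K$.
We may thus take $q^*\rmap_\fin(\config(L),\config(M))$ to be the space of pairs $(F,g)$ where
\begin{itemize}
\item[-] $F\co K\to\config(M)$ is a map over $\fin$;
\item[-] $g\co\widetilde K\to E_M$ covers $\varepsilon\circ\tr(F)$ and is injective on fibers.
\end{itemize}
An $m$-simplex of this space is a continuous family of such pairs parametrized by $\Delta^m$. An element $(f,g)$ of $q^*\emb^t(L,M)$ determines the pair
\begin{equation}\label{eqn-pair}
K\to\config(L)\xrightarrow{\ f\ }\config(M),\qquad \widetilde K\to E_L\xrightarrow{\ g\ }E_M.
\end{equation}

\begin{thm}\label{thm-zigzag}
There is a strictly commutative diagram
\[
\xymatrix@C=24pt@R=18pt{
q^*\emb^t(L,M)\ar[dd]\ar[r] & \emb^t(E_L,E_M)\ar[d]\\
& \rmap_\fin(\config(E_L),\config(E_M))\ar[d]^-{\lambda^*}_-{\simeq}\\
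q^*\rmap_\fin(\config(L),\config(M))\ar[r]^-{\Phi} & \rmap_\fin(A,\config(E_M)).
}
\]
\end{thm}

Theorem~\ref{thm-main} follows by composing $\Phi$ with a homotopy inverse of $\lambda^*$.

\begin{proof}
The map $\lambda^*$ is a weak equivalence by corollary~\ref{cor-lambda}, since $\config(E_M)$ is conservative.

Write $\alpha\co A^c\to K$ and $\lambda\co A^c\to\config(E_L)$ for the induced maps. The rule $(z,i)\mapsto(\alpha z,p(i))$ defines a map
$\tr(A^c)\to\tr(K)$, and we also have $\varepsilon\circ\tr(\lambda)\co\tr(A^c)\to E_L$. They agree in $L$, because particle $i$ of $\lambda z$ projects to
particle $p(i)$ of $\alpha z$. Together they give a map
\[ h\co\tr(A^c)\lra\widetilde K. \]
For a pair $(F,g)$ we now define $\Phi(F,g)\co A^c\to\config(E_M)$.

A vertex $z$ over $\uli k$ goes to the tuple of points $gh(z,i)$, $i\in\uli k$. The $i$-th of these lies over point number $p(i)$ of the configuration $F(\alpha z)$.
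So the points with indices $i\ne j$ are distinct if $p(i)\ne p(j)$. If $p(i)=p(j)$, then $h(z,i)$ and $h(z,j)$ are distinct points in one fiber of $\widetilde K$, and
$g$ keeps them distinct. Hence the tuple is a configuration.

For an edge $z$ over $u$, let $\gamma$ be the sticky tuple of the morphism $F(\alpha z)$. Lift $\gamma_{p(i)}$ to $E_M$, starting at the $i$-th point of the
configuration assigned to the source of $z$. Up to parametrization, this lift is the restriction of $gh$ to the edge $(z,i)$ of $\tr(A^c)$. It therefore ends at
point number $u(i)$ of the configuration assigned to the target of $z$. The lifts form a sticky tuple, and so a morphism over $u$.

For an $r$-simplex, apply this to its $r$ consecutive edges. Path lifting is continuous and respects concatenation and paths of length zero. So
$\Phi(F,g)$ is a simplicial map over $\fin$, and a continuous family of pairs $(F,g)$ gives a continuous family of such maps.

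Finally, for the pair~\eqref{eqn-pair} the construction gives
\[ A^c\xrightarrow{\ \lambda\ }\config(E_L)\xrightarrow{\ g\ }\config(E_M). \]
This holds on vertices by the definition of $h$, and on edges by uniqueness of lifts. The same is true in families, so the diagram commutes.
\end{proof}

\section{Naturality}\label{sec-natural}

The zigzag of theorem~\ref{thm-zigzag} is natural for embeddings of covering spaces in the variable $\pi_M$, and for open ones in the variable $\pi_L$.
To make it natural for all embeddings in both variables, one can replace $A$ by the category $\config(\pi)$ of \cite[Def.~2.2]{BWcov}.

An object of $\config(\pi)$ is a triple $(y,x,p)$, where $y$ is a configuration in $E_L$ and $x$ lists the points of its image in order of first appearance, so that $\pi y=xp$.
The object space is a coproduct over the maps $p$. A morphism $(y,x,p)\to(y',x',p')$ consists of a morphism $\gamma\co x\to x'$ of $\config(L)$ and
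a morphism $y\to y'$ of $\config(E_L)$ whose $i$-th path lifts $\gamma_{p(i)}$. The reference map to $\fin$ is that of $\config(E_L)$.
This category is functorial for all embeddings of covering spaces.

The maps $\alpha$ and $\lambda$ factor through $\config(\pi)$. The construction of $\Phi$ uses only $\alpha$, $\lambda$ and $p$, so it applies to $\config(\pi)$ unchanged.
The natural zigzag of \cite[Thm.~5.1]{BWcov} is then supplied by the following, which is \cite[Thm.~4.1]{BWcov}.

\begin{cor}
The forgetful map $\config(\pi)\to\config(E_L)$ is a c-equivalence.
\end{cor}

\begin{proof}
By corollary~\ref{cor-lambda} it suffices to show that $A\to\config(\pi)$ is a c-equivalence. Form $B^n$ as in the proof of theorem~\ref{thm-basis}, for the basis of all
multipatches in $L$, and put $C^n=\config(\pi)\times_{\config(L)}B^n$. The map $\config(\pi)\to\config(L)$ is degreewise a covering, so
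$\hocolim_nC^n\to\config(\pi)$ is a weak equivalence.

Over a subspace $\config(\mathbf U)$ this covering is trivial, with one sheet for each chain $\bV$ in $\sP$ such that $\pi\bV=\mathbf U$. Hence $C^0=A$, and
$C^n$ is weakly equivalent to the category of tuples $(V,U^1,\dots,U^n)$ with $V\in\sP$ and $\pi V\le U^1\le\dots\le U^n$.
The degeneracy $C^0\to C^n$ corresponds to $\delta(V)=(V,\pi V,\dots,\pi V)$. As before, $\delta$ has a left inverse $\rho$ with a natural transformation from $\delta\rho$
to the identity, lying over identity maps. So $C^0\to C^n$ is a c-equivalence for every $n$, by lemma~\ref{lem-cylinder}, and the claim follows.
\end{proof}

\end{document}
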